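\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\ct}{ct}

\title{$p$-Linear schemes modulo $p^r$ from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beukers showed that the constant terms of the powers of a Laurent polynomial,
reduced modulo $p^r$, are generated by a $p$-linear scheme whose number of states
is bounded independently of $p$. We deduce this, with a sharper bound, from one
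application of the binomial theorem. The idea is to remove any number of base $p$
digits in a single step, so that no invariant module has to be found. We also treat
the coefficients of rational functions, and in both settings we recover Beukers's
explicit schemes.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime. By Lucas's theorem, the numbers $a_k=\binom{2k}{k}$ satisfy
\[
a_{pk+\ell}\equiv a_\ell a_k\pmod p\qquad(k\ge0,\ 0\le\ell<p).
\]
The Ap\'ery numbers and the Franel numbers share this \emph{Lucas property}.
All three sequences can be written as constant terms
\[
g_k=\ct[g(\x)^k],\qquad 0\ne g\in\Z[x_1^{\pm1},\ldots,x_n^{\pm1}],
\]
the first one with $g=x+2+1/x$. Write $\Delta$ for the Newton polytope of $g$,
$\Delta^\circ$ for its relative interior, and $N(j)$ for the number of lattice
points in $j\Delta^\circ$. The Lucas property holds whenever $\zero$ is the only
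lattice point of $\Delta^\circ$, see \cite{SaStra09} and \cite[Thm 1.4]{HeStr22}.

For other polytopes, or modulo a prime power $p^r$ with $r\ge1$, one replaces the
factor $a_\ell$ by a matrix. This leads to the following notion of Rowland and
Zeilberger \cite{RoZe14}, which we state for sequences with $d\ge1$ indices.

\begin{definition}\label{def:scheme}
A $p$-linear scheme modulo $p^r$ with $s$ states consists of vectors
$\bb_{\bk}\in(\Z/p^r\Z)^s$ and integer $s\times s$ matrices $M_{\bl}$ such that
\[
\bb_{p\bk+\bl}=M_{\bl}\bb_{\bk}\qquad
(\bk\in\Z_{\ge0}^d,\ \bl\in\{0,\ldots,p-1\}^d).
\]
Its states are the $s$ coordinate sequences of $\bb_{\bk}$. The scheme is said to
generate every $\Z$-linear combination of its states.
\end{definition}

Our aim is a short proof of the main result of \cite{Be24}, which is Corollary 1.5
there.

\begin{theorem}[Beukers]\label{beukers}
Assume $\zero\in\Delta^\circ$, and let $\rho$ be a positive integer with
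\begin{equation}\label{rho}
\rho-\lceil\rho/p\rceil\ge r-1.
\end{equation}
Then $g_k\bmod p^r$ is generated by a $p$-linear scheme with at most
$\rho N(\rho)$ states.
\end{theorem}

The assumption $\zero\in\Delta^\circ$ is tacit in \cite{Be24}, and it cannot be
dropped: for $g=1+x$ and $r=\rho=1$ we have $g_k=1$ but $N(1)=0$.
In Section \ref{sec:ct} we prove the following sharper statement.

\begin{theorem}\label{main}
Let $Q$ be a Laurent polynomial over $\Z$ with support in $\Delta^\circ$. Then
$\ct[Qg^k]\bmod p^r$ is generated by a $p$-linear scheme with at most
$N(1)+N(2)+\cdots+N(r)$ states.
\end{theorem}

Theorem \ref{beukers} follows on taking $Q=1$. Indeed, \eqref{rho} forces
$\rho\ge r$, and $j\Delta^\circ\subset\rho\Delta^\circ$ for $j\le\rho$ because
$\zero\in\Delta^\circ$. For example, for $g=x+2+1/x$ the two bounds are $r^2$ and
$\rho(2\rho-1)$. Modulo $2^5$, where $\rho\ge8$, we get $25$ in place of $120$.

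The proof in \cite{Be24} removes one digit of $k$ at a time. It therefore needs a
module which is mapped into itself at each step. This is obtained by passing to
rational functions with denominator $(1-tg)^\rho$, expanding their images under
the Cartier operator $p$-adically, and controlling pole orders, supports and
degrees in $t$. We use instead that $g(\x)^q\equiv g(\x^q)\pmod p$ for
\emph{every} power $q$ of $p$. The binomial theorem then puts all subsequences
$g_{qk+\ell}$ with $0\le\ell<q$ in the span of one short list, which does not
depend on $q$. We never need to know whether the span of this list is invariant,
since the subsequences themselves span an invariant subgroup. The argument takes
place among Laurent polynomials. It needs no generating series, no Cartier
operator and no parameter $\rho$.

The same idea applies to the coefficients of rational functions.

\begin{theorem}\label{rational}
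Let $P,Q\in\Z[x_1,\ldots,x_n]$ with $p\nmid P(\zero)$, and write
$Q/P=\sum_{\bk}a_{\bk}\x^{\bk}$. Let $d_1,\ldots,d_n$ be positive integers with
$\deg_{x_i}P\le d_i$ and $\deg_{x_i}Q<d_i$. Then $a_{\bk}\bmod p^r$ is generated
by a $p$-linear scheme with at most $r^nd_1\cdots d_n$ states.
\end{theorem}

This contains \cite[Cor 4.2]{Be24}, which has $\rho^n$ in place of $r^n$ and a more
restrictive condition on $Q$. Beukers derives his bounds from two schemes with
explicitly given states, \cite[Thms 3.1 and 4.1]{Be24}. So that nothing is lost,
we reprove these as Theorems \ref{explicit-ct} and \ref{explicit-rational}, again
by the binomial theorem. In each case the matrix entries are the coefficients of a
single polynomial.

We end with the relation to earlier work. For $r=1$ and $q=p$ our computation is
the familiar one of \cite{RoZe14,HeStr22}, in the manner of Fine's proof of Lucas's
theorem \cite{Fi47}. For $r>1$ the constructions in
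\cite{RoZe14,RoYa15,Str22,Ko25} pass to $p^{r-1}$-th powers, and their bounds grow
with $p$. The device of expanding in powers of $f(\x)^p-f(\x^p)$ is taken from
\cite{BeVl23,Be24}. Lemma \ref{sections} is the basic criterion for regular
sequences of Allouche and Shallit \cite[Section 2]{AlSh92}, with the generators
counted. For $q=p$ and $a=b=r<p$, the polynomial $H$ of Lemma \ref{divides} is the
one behind the higher Hasse--Witt matrices of Beukers and Vlasenko
\cite[Section 5]{BeVl23}.

Closest to our sharper bounds is the work of Rowland and Yassawi \cite{RoYa24}.
They develop a numeration system for Laurent polynomials and show that it is
preserved from one digit to the next. This already shows that poles of order $r$
suffice, and it bounds the size of automata for diagonals by $p^M$, where $M$ is a
sum of the same shape as ours. Shvets \cite{Sh26} has recently obtained an exponent
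linear in $r$. These two papers count the states of automata rather than of linear
schemes, and we do not improve on their counts. Our contribution is the short
argument with all $q$ at once. None of the cited results is used in the proofs.

\section{Main tools}\label{sec:tools}
A \emph{section} of a sequence $(a_{\bk})$, $\bk\in\Z_{\ge0}^d$, is a sequence
$\bk\mapsto a_{q\bk+\bl}$ with $q\in\{1,p,p^2,\ldots\}$ and
$\bl\in\{0,\ldots,q-1\}^d$.

\begin{lemma}\label{sections}
Suppose that, modulo $p^r$, all sections of $(a_{\bk})$ are $\Z$-linear
combinations of $s$ fixed sequences. Then $a_{\bk}\bmod p^r$ is generated by a
$p$-linear scheme with at most $s$ states.
\end{lemma}

\begin{proof}
The sections modulo $p^r$ generate an additive group $V$ which contains
$(a_{\bk})$. As a subgroup of an abelian group with $s$ generators, $V$ can be
generated by $s$ elements. Take these as states. A section of a section is a
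section, so the sections of each state lie in $V$, and are therefore $\Z$-linear
combinations of the states.
\end{proof}

We write $[\x^{\bv}]A$ for the coefficient of $\x^{\bv}$ in $A$. Let $f$ be a
Laurent polynomial over $\Z$ with support in a convex polytope $\Gamma$, and let
$q$ be a power of $p$. We use two standard facts. First,
\begin{equation}\label{D}
D=f(\x)^q-f(\x^q)\quad\text{is divisible by $p$ and has support in $q\Gamma$.}
\end{equation}
In particular $D^j\equiv0\pmod{p^r}$ for $j\ge r$. Secondly,
\begin{equation}\label{convex}
\alpha\Gamma^\circ+\beta\Gamma\subset(\alpha+\beta)\Gamma^\circ
\qquad(\alpha>0,\ \beta\ge0),
\end{equation}
because $\Gamma^\circ$ is the part of $\Gamma$ where all facet inequalities are
strict, and a strict inequality added to a weak one is strict.

This is all that Theorem \ref{main} requires. The next lemma serves for rational
functions and for the explicit schemes.

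\begin{lemma}\label{divides}
Let $f,\Gamma,q$ be as above, and let $a,b$ be positive integers with
$a\le q(b-r+1)$. Then there is a Laurent polynomial $H$ over $\Z$, with support in
$(qb-a)\Gamma$, such that
\[
f(\x^q)^b\equiv f(\x)^aH(\x)\pmod{p^r}.
\]
\end{lemma}

\begin{proof}
Expand $f(\x^q)^b=(f^q-D)^b$ and discard the multiples of $D^r$. What remains is
$f^aH$ with
\[
H=\sum_{j=0}^{r-1}\binom bj(-D)^jf^{\,q(b-j)-a}.
\]
The exponents of $f$ are non-negative by hypothesis, and each term has support in
$(qb-a)\Gamma$.
\end{proof}

We apply the lemma in two cases. If $a=1$ and $b=r$, its hypothesis holds for all
$q$. If $q=p$ and $a=b=\rho$, its hypothesis is equivalent to \eqref{rho}.

\section{Constant term sequences}\label{sec:ct}
In this section we may assume $\zero\in\Delta$. Otherwise $\ct[\x^{\bu}g^k]=0$ for
all $\bu\in j\Delta$ with $j\ge1$, so the sequences in Theorems \ref{main} and
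\ref{explicit-ct} vanish.

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be a power of $p$, let $0\le\ell<q$, and put $D=g(\x)^q-g(\x^q)$.
By the binomial theorem and \eqref{D},
\[
Qg^{qk+\ell}=Qg^\ell\bigl(g(\x^q)+D\bigr)^k
\equiv\sum_{j=0}^{r-1}Qg^\ell D^j\cdot\binom kj g(\x^q)^{k-j}\pmod{p^r},
\]
where terms with $j>k$ are read as zero. Only the monomials of $Qg^\ell D^j$ of the
form $\x^{q\bv}$, $\bv\in\Z^n$, contribute to the constant term. Hence
\begin{equation}\label{key}
\ct[Qg^{qk+\ell}]\equiv\sum_{j=0}^{r-1}\sum_{\bv}\,
[\x^{q\bv}](Qg^\ell D^j)\cdot\binom kj\ct[\x^{\bv}g^{k-j}]\pmod{p^r}.
\end{equation}
The first factor does not depend on $k$. Since $\ell\Delta\subset(q-1)\Delta$, the
support of $Qg^\ell D^j$ lies in
\[
\Delta^\circ+(q-1)\Delta+qj\Delta\subset q(j+1)\Delta^\circ .
\]
So, modulo $p^r$, every section of $\ct[Qg^k]$ is a $\Z$-linear combination of the
sequences
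\[
k\mapsto\binom kj\ct[\x^{\bv}g^{k-j}],\qquad
0\le j<r,\quad\bv\in(j+1)\Delta^\circ\cap\Z^n .
\]
There are $N(1)+\cdots+N(r)$ of these, and Lemma \ref{sections} finishes the proof.
\end{proof}

This also completes the proof of Theorem \ref{beukers}. If $\zero$ is the only
lattice point of $\Delta^\circ$, then \eqref{key} with $r=1$, $q=p$ and $Q=1$ is
the Lucas property.

We turn to the explicit scheme of \cite[Thm 3.1]{Be24}. Let $\rho\ge1$ satisfy
\eqref{rho} and put $S=\rho\Delta^\circ\cap\Z^n$. Working in
$\Z[x_1^{\pm1},\ldots,x_n^{\pm1}][[t]]$ and taking constant terms with respect to
$\x$ only, define
\[
F_{\bu}(t)=\ct\left[\frac{\x^{\bu}}{(1-tg(\x))^\rho}\right]\in\Z[[t]].
\]
Regard $f=1-tg$ as a Laurent polynomial in $n+1$ variables with support in
$\Gamma=[0,1]\times\Delta$. Let $H=\sum h_{e,\bw}t^e\x^{\bw}$ be given by
Lemma \ref{divides} with $q=p$ and $a=b=\rho$.

\begin{theorem}[Beukers]\label{explicit-ct}
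For $\bu\in S$ and $0\le i<\rho$ we have
\[
t^iF_{\bu}(t)\equiv\sum_{\bv\in S}\sum_{m=0}^{\rho-1}
\Bigl(\sum_{\ell=0}^{p-1}h_{pm+\ell-i,\,p\bv-\bu}\,t^\ell\Bigr)\,
t^{pm}F_{\bv}(t^p)\pmod{p^r}.
\]
In other words, the coefficient sequences of the series $t^iF_{\bu}(t)$ are the
states of a $p$-linear scheme modulo $p^r$.
\end{theorem}

\begin{proof}
Lemma \ref{divides} gives
\[
\frac{t^i\x^{\bu}}{(1-tg(\x))^\rho}\equiv
\frac{t^i\x^{\bu}H}{(1-t^pg(\x^p))^\rho}\pmod{p^r}.
\]
As $H$ has support in $(p-1)\rho\Gamma$, the numerator on the right has support in
$[0,p\rho-1]\times p\rho\Delta^\circ$ by \eqref{convex}. Its monomials that
contribute to the constant term are thus of the form $t^{pm+\ell}\x^{p\bv}$ with
$0\le\ell<p$, $0\le m<\rho$ and $\bv\in S$. Each contributes its coefficient times
$t^{pm+\ell}F_{\bv}(t^p)$.
\end{proof}

For $r=\rho=1$ we have $H=(1-tg)^{p-1}$. We then obtain the Hasse--Witt congruence
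of \cite[Thm 1.3]{Be24}, with $[\x^{p\bv-\bu}](1-tg)^{p-1}$ in row $\bu$ and column
$\bv$.

\section{Coefficients of rational functions}\label{sec:rational}
Now let $P\in\Z[x_1,\ldots,x_n]$ with $p\nmid P(\zero)$, and let $\Delta$ denote
the Newton polytope of $P$. We compute in $(\Z/p^r\Z)[[\x]]$, where $P$ is a unit.
For a polynomial $A$ and $\bl\in\{0,\ldots,q-1\}^n$ we have
\begin{equation}\label{extract}
[\x^{q\bk+\bl}]\frac{A(\x)}{P(\x^q)^b}=
\sum_{\bv\in\Z_{\ge0}^n}[\x^{q\bv+\bl}]A\cdot[\x^{\bk}]\frac{\x^{\bv}}{P(\x)^b},
\end{equation}
since all exponents in $1/P(\x^q)^b$ are divisible by $q$.

\begin{proof}[Proof of Theorem \ref{rational}]
Let $q$ be a power of $p$. Lemma \ref{divides} with $f=P$, $\Gamma=\Delta$, $a=1$
and $b=r$ gives
\[
\frac{Q(\x)}{P(\x)}\equiv\frac{Q(\x)H(\x)}{P(\x^q)^r}\pmod{p^r},
\]
where $QH$ is a polynomial of degree less than $d_i+(qr-1)d_i=qrd_i$ in $x_i$.
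By \eqref{extract}, every section of $(a_{\bk})$ is modulo $p^r$ a $\Z$-linear
combination of the coefficient sequences of the series $\x^{\bv}/P^r$ with
$0\le v_i<rd_i$ for all $i$. Now apply Lemma \ref{sections}.
\end{proof}

It remains to recover \cite[Thm 4.1]{Be24}. Let $\rho\ge1$ satisfy \eqref{rho}.
Let $T$ be the set of $\bu\in\Z_{\ge0}^n$ such that $\bu\le\bu'$ coordinatewise for
some $\bu'\in\rho\Delta^\circ$. In the language of \cite{Be24}, these are the
lattice points in $\rho$ times the box closure of $\Delta^\circ$. Put
$a_{\bu,\bk}=[\x^{\bk}](\x^{\bu}/P^\rho)$. Let $H=\sum h_{\bw}\x^{\bw}$ be given by
Lemma \ref{divides} with $f=P$, $\Gamma=\Delta$, $q=p$ and $a=b=\rho$.

\begin{theorem}[Beukers]\label{explicit-rational}
For $\bu\in T$, $\bk\in\Z_{\ge0}^n$ and $\bl\in\{0,\ldots,p-1\}^n$ we have
\[
a_{\bu,p\bk+\bl}\equiv\sum_{\bv\in T}h_{p\bv+\bl-\bu}\,a_{\bv,\bk}\pmod{p^r}.
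\]
\end{theorem}

\begin{proof}
We have $\x^{\bu}/P(\x)^\rho\equiv\x^{\bu}H/P(\x^p)^\rho$, so \eqref{extract} gives
the congruence with $\bv$ running over $\Z_{\ge0}^n$. If the term of $\bv$ is
non-zero, then $p\bv+\bl=\bu+\bw$ for some $\bw\in(p-1)\rho\Delta$. Choose
$\bu'\in\rho\Delta^\circ$ with $\bu\le\bu'$. Then $\bv\le(\bu'+\bw)/p$, and this
point lies in $\rho\Delta^\circ$ by \eqref{convex}. Hence $\bv\in T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlSh92} J.-P. Allouche, J. Shallit,
\emph{The ring of $k$-regular sequences},
Theoret. Comput. Sci. 98 (1992), 163--197.

\bibitem{Be24} F. Beukers,
\emph{$p$-Linear schemes for sequences modulo $p^r$}, arXiv:2211.15240.

\bibitem{BeVl23} F. Beukers, M. Vlasenko,
\emph{Dwork crystals III: from excellent Frobenius lifts towards
supercongruences}, arXiv:2105.14841.

\bibitem{Fi47} N. J. Fine,
\emph{Binomial coefficients modulo a prime},
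Amer. Math. Monthly 54 (1947), 589--592.

\bibitem{HeStr22} J. A. Henningsen, A. Straub,
\emph{Generalized Lucas congruences and linear $p$-schemes}, arXiv:2111.08641.

\bibitem{Ko25} N. Kohen,
\emph{A linear representation for constant term sequences mod $p^a$ with
applications to uniform recurrence}, arXiv:2503.21988.

\bibitem{RoYa15} E. Rowland, R. Yassawi,
\emph{Automatic congruences for diagonals of rational functions},
J. Th\'eor. Nombres Bordeaux 27 (2015), 245--288.

\bibitem{RoYa24} E. Rowland, R. Yassawi,
\emph{Algebraic power series and their automatic complexity modulo prime powers},
arXiv:2408.00750.

\bibitem{RoZe14} E. Rowland, D. Zeilberger,
\emph{A case study in meta-automation: automatic generation of congruence automata
for combinatorial sequences}, J. Difference Equ. Appl. 20 (2014), 973--988.

\bibitem{SaStra09} K. Samol, D. van Straten,
\emph{Dwork congruences and reflexive polytopes}, arXiv:0911.0797.

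\bibitem{Sh26} A. Shvets,
\emph{Linear-exponent bounds for the automatic complexity of rational diagonals
modulo prime powers}, arXiv:2611.01481.

\bibitem{Str22} A. Straub,
\emph{On congruence schemes for constant terms and their applications},
arXiv:2205.09902.

\end{thebibliography}

\end{document}
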